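# Optimal Rates for Latent Dirichlet Allocation without Anchors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latent Dirichlet Allocation (LDA) is the standard model for finding the topics of a corpus and assigning them to its documents. We determine how accurately these two tasks can be performed. For a fixed number of well-conditioned topics, we obtain the minimax rates for the document-topic and topic-word matrices, up to constant factors, for every number of documents $n$, document length $N\ge4$ and dictionary size $p$. No anchor words, anchor documents or conditions on word frequencies are needed. The rates are attained in polynomial time without knowledge of the Dirichlet parameter. Topics can be assigned to documents as long as $p\ll nN^{3/2}$, whereas the topics themselves can be learned only if $p\ll nN$. Both rates change form when the largest Dirichlet parameter crosses $2$. For a fixed dictionary, we prove that the LDA posterior contracts at the optimal rate up to logarithms. In contrast, the classical variational algorithm is inconsistent for every symmetric Dirichlet parameter $\ge1/2$, whatever its initialization and the document length.

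## 1 Introduction

Topic models describe each document of a corpus as a mixture of a few themes. They are used in text analysis and, under the name of admixture models, in population genetics [6, 28].

Consider $n$ documents of $N$ words each, a dictionary of $p$ words, and $K$ topics, where $2\le K\le p$. The rows of the $K\times p$ *topic-word matrix* $A$ are probability vectors on the dictionary. The rows $W_i$ of the $n\times K$ *document-topic matrix* $W$ are probability vectors on the topics. Given $W$, all words are independent, and those of document $i$ have law $W_iA$. We observe the $n\times p$ matrix $X$ of word frequencies or, equivalently, the words of each document in random order.

In LDA, the $W_i$ are independent Dirichlet$(\alpha)$ vectors. Throughout,
$$\alpha\in\Lambda=[\alpha_-,\alpha_+]^K,\qquad 0<\alpha_-<\alpha_+<\infty,\qquad a=\max_k\alpha_k .$$

Klopp, Panov, Sigalla and Tsybakov [21] obtained near optimal bounds for $W$ when every topic has an *anchor document*, which discusses no other topic. Their rate is almost free of $p$ when $\lambda_K(WA)\gtrsim\lambda_1(W)$, a condition that forces every topic to have a word of probability of order one. Near optimal bounds for $A$ are known under the analogous *anchor word* assumption [5, 18, 19]. Under LDA, there are almost surely no anchor documents, and there need not be anchor words. The lack of guarantees for LDA is stressed in [21], and the upper and lower bounds of Nguyen [27] do not match even for fixed $p$.

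We solve the minimax problem for LDA under a single assumption.

**Assumption 1.** For a constant $\kappa\in(0,1)$, we have $\|xA\|_1\ge\kappa\|x\|_1$ for all $x\in\mathbb R^K$.

Let $\mathcal A$ be the class of topic-word matrices satisfying this assumption. It allows arbitrary word frequencies. For fixed $K,\kappa,\alpha$, the optimal rates are the following quantities, truncated at $1$.

| | $\ell_1$ error for $A$ | error per document for $W$ |
|---|---|---|
| $a<2$ | $\sqrt{\frac p{nN}}+\frac1{\sqrt n\,N^{(2-a)/4}}+\frac1{n^{1/a}}$ | $\frac1{\sqrt N}+\frac p{nN^{3/2}}+\frac1{n^{1/a}}$ |
| $a=2$ | $\sqrt{\frac p{nN}}+\frac1{\sqrt{n\log(1+n\wedge N)}}$ | $\frac1{\sqrt N}+\frac p{nN^{3/2}}+\frac1{\sqrt{n\log(1+n)}}$ |
| $a>2$ | $\sqrt{\frac p{nN}}+\frac1{\sqrt n}$ | $\frac1{\sqrt N}+\frac p{nN^{3/2}}+\frac1{\sqrt n}$ |

Thus, the size of the dictionary has no effect on the rate for $W$ until it exceeds the size $nN$ of the whole corpus. Consistent estimation of $W$ is possible if and only if $n,N\to\infty$ and $p=o(nN^{3/2})$. For $A$, the absence of anchor words costs nothing when $p\ge N$.

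We also analyze the two usual ways of fitting LDA. For fixed $p$, the posterior distribution is optimal up to logarithms. The variational algorithm of [6] fails when $\alpha_1=\dots=\alpha_K\ge1/2$: it has no fixed point near the truth if $A$ has positive entries.

Section 3 describes our estimators, Section 4 states the results, and Section 5 discusses earlier work. Section 6 concludes. All proofs are in the Appendix.

## 2 Notation

Probability vectors and the canonical basis vectors $e_k$ are rows, and $\mathbf 1$ is a column of ones. A matrix is *stochastic* if its rows are probability vectors. We write $z_{-k}$ for $z$ without its $k$th entry, and $D_{-k,k}$ for the $k$th column of $D$ without its diagonal entry.

The norm $\|\cdot\|$ is spectral for matrices and Euclidean for vectors and tensors. Further, $\|\cdot\|_F$ is the Frobenius norm, $\|\cdot\|_1$ is the entrywise $\ell_1$-norm, and $\lambda_K$ is the $K$th singular value. We put
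$$\|S\|_\square=\max_{\|u\|_\infty,\|v\|_\infty\le1}u^TSv,\qquad d(A',A)=\min_P\|A'-PA\|_1,$$
where $P$ always denotes a permutation matrix.

Matrices act linearly on tensors by $(x_1\otimes\dots\otimes x_4)\cdot G=x_1G\otimes\dots\otimes x_4G$. For $w\sim\mathrm{Dirichlet}(\alpha)$, let $\mathcal T_\alpha=\mathbb E\,w^{\otimes4}$, $\Sigma_\alpha=\mathbb E\,w^Tw$ and $\alpha_0=\sum_k\alpha_k$.

The law of one document is $f_{A,\alpha}$, and $\mathbb P_{A,\alpha}$ is the joint law of $W$ and the corpus. For finite measures, $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$.

Constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $K,\kappa,\Lambda$ and, where it appears, on a failure probability $\varepsilon$. In particular, $\Sigma_\alpha\succeq cI$.

To state the rates uniformly in $\alpha$, define for $\sigma\in[0,1]$ and real $n>0$
$$J_a(h)=\int_0^1\frac{t^{a-1}\,dt}{t^2+h^2},\qquad \omega_\sigma(r)=r^2J_a(r+\sigma),\qquad \rho(n,\sigma)=\max\{r\in(0,1]:n\,\omega_\sigma(r)\le1\},$$
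and
$$\psi_A=1\wedge\Big(\sqrt{\tfrac p{nN}}+\rho(n,N^{-1/2})\Big),\qquad \psi_W=1\wedge\Big(\tfrac1{\sqrt N}+\tfrac p{nN^{3/2}}+\rho(n,0)\Big).$$
For fixed $a$ and $h\le2$, the integral $J_a(h)$ is of order $h^{a-2}$, $\log(4/h)$ or $1$ according as $a<2$, $a=2$ or $a>2$. This gives the table above.

## 3 Dictionary reduction and successive refinement

The procedure first compresses the dictionary to $K$ symbols. It then locates the facets of the simplex spanned by the compressed topics. Put
$$\tau=1\wedge\frac{nN}p,\qquad \sigma=\frac1{\tau\sqrt N}=\max\Big(\frac1{\sqrt N},\frac p{nN^{3/2}}\Big),\qquad m=\lfloor n/2\rfloor .$$

We use tuning constants $N_0,c_1,C_0,L,M,n_0$, chosen in this order, with $c_1$ small and the others large. We assume $n\ge n_0$ and $p\le c_1nN^{3/2}$, so that $\sigma\le1$. Outside this range, or if an operation below is undefined, the procedure returns arbitrary stochastic matrices.

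From document $i$ we take three disjoint blocks of $\lfloor N/3\rfloor$ words, with frequency vectors $X_i^{(1)},X_i^{(2)},X_i^{(3)}$. Alon and Naor [1] give a deterministic polynomial-time algorithm that, for any matrix $S$, finds sign vectors with $u^TSv\ge c_\square\|S\|_\square$, where $c_\square>0$ is an absolute constant.

**Algorithm 1 (dictionary reduction).**

1. If $N<N_0$, set $R=I_p$ and $S_0=m^{-1}\sum_{i\le m}(X_i^{(1)})^TX_i^{(2)}$.

   If $N\ge N_0$, let $R$ be the $p\times(m+1)$ stochastic matrix whose $j$th row is proportional to $(X^{(1)}_{1j},\dots,X^{(1)}_{mj},0)$, or equals $e_{m+1}$ if this vector vanishes. Let $S_0$ have rows $m^{-1}X_i^{(2)}R$, $i\le m$.
2. For $t=1,\dots,K$, find sign vectors with $s_t:=u_t^TS_{t-1}v_t\ge c_\square\|S_{t-1}\|_\square$, and set
$$S_t=S_{t-1}-s_t^{-1}S_{t-1}v_tu_t^TS_{t-1}.$$
Since $S_0$ is non-negative, take $u_1=\mathbf 1$ and $v_1=\mathbf 1$.
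3. Output the $p\times K$ stochastic matrix $Q$ with $Q_{jl}=(2+(Rv_l)_j)/(4K)$ for $l\ge2$.

In the documents $i>m$, replace each occurrence of word $j$ by an independent symbol drawn from row $j$ of $Q$. Given $Q$, the recoded documents follow the LDA model with the $K\times K$ topic matrix $B=AQ$. All entries of $B$ are at least $1/(4K)$.

For a bandwidth $h$, put $g(x)=(x^2+h^2)^{-1/2}$ and
$$\Phi_k(z)=g(z_k)\,z_{-k}^T,\qquad \mathcal J_k(\alpha)=\mathbb E\big[w_k\,g(w_k)^3\,w_{-k}^Tw_{-k}\big],\quad w\sim\mathrm{Dirichlet}(\alpha).$$
The function $\Phi_k$ is a smoothed score for displacements of the $k$th facet.

**Algorithm 2 (successive refinement).**

1. Let $\hat{\mathcal M}$ be the average of $e_{y_1}\otimes\dots\otimes e_{y_4}$ over $\lfloor n/4\rfloor$ recoded documents and over the symbols $y_1,\dots,y_4$ at all ordered quadruples of distinct positions. Minimize $\|\hat{\mathcal M}\cdot\Omega-\mathcal T_{\hat\alpha}\|$ over $\hat\alpha\in\Lambda$ and $K\times K$ matrices with $\Omega\mathbf 1=\mathbf 1$. Set $B_0=\Omega^{-1}$ and $\hat a=\max_k\hat\alpha_k$.
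2. For $t=0,1,\dots$, put $r_t=2^{-t}C_0/\sqrt n$ and $\nu_t=nr_t^2J_{\hat a}(r_t+\sigma)$. If $\nu_t<M$, stop and output $\hat B=B_t$. Otherwise, with bandwidth $h_t=L(r_t+\sigma)$:
   - Take $n_t=\lceil n/\sqrt{\nu_t}\rceil$ unused recoded documents, and simulate $n_t$ documents from $f_{B_t,\hat\alpha}$.
   - Let $\Delta_k$ be the mean of $\Phi_k(YB_t^{-1})$ on the first sample minus its mean on the second, where $Y$ is the symbol frequency vector of a document.
   - Define $\hat D$ by $\hat D_{-k,k}=-\mathcal J_k(\hat\alpha)^{-1}\Delta_k$ for all $k$ and $\hat D\mathbf 1=0$. Set $B_{t+1}=(I+\hat D)B_t$.

Finally, with $\hat\Theta=(n-m)^{-1}\sum_{i>m}(X_i^{(1)}Q)^TX_i^{(2)}$, set
$$\hat W_i=X_i^{(3)}Q\hat B^{-1}\quad(1\le i\le n),\qquad \hat A=\hat B(\hat\Theta Q)^{-1}\hat\Theta. \tag{1}$$
Replace each row by an $\ell_1$-nearest probability vector, which at most doubles its $\ell_1$ error.

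The minimization in Algorithm 2 is a semi-algebraic problem whose size depends only on $K$, and accuracy $n^{-1/2}$ suffices. There are $O(\log n)$ refinement steps. For fixed $K$, the procedure therefore takes a number of real operations polynomial in $n,N,p$.

## 4 Main results

In this section, $n\ge1$, $N\ge4$ and $p\ge K$ are arbitrary.

### 4.1 Upper bounds

The first two statements concern the range $n\ge n_0$, $p\le c_1nN^{3/2}$, with $A\in\mathcal A$ and $\alpha\in\Lambda$.

**Proposition 1.** With probability at least $1-\varepsilon$, Algorithm 1 yields $\lambda_K(AQ)\ge c\tau$.

**Proposition 2.** Conditionally on any such $Q$, with probability at least $1-\varepsilon$, Algorithm 2 yields $\min_P\|B\hat B^{-1}-P\|\le C\rho(n,\sigma)$.

**Theorem 1 (upper bounds).** For every $\varepsilon\in(0,1)$, the tuning constants can be chosen so that, for all $A\in\mathcal A$ and $\alpha\in\Lambda$, with probability at least $1-\varepsilon$,
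$$\min_P\|\hat W-WP\|_F\le C\sqrt n\,\psi_W,\qquad d(\hat A,A)\le C\psi_A .$$

### 4.2 Minimax lower bounds

**Theorem 2 (lower bounds).** For every $\alpha\in\Lambda$ and all estimators $\overline W,\overline A$, which may depend on $\alpha$,
$$\sup_{A\in\mathcal A}\mathbb P_{A,\alpha}\Big\{\min_P\|\overline W-WP\|_1\ge c\,n\psi_W\Big\}\ge c,\qquad \sup_{A\in\mathcal A}\mathbb P_{A,\alpha}\big\{d(\overline A,A)\ge c\,\psi_A\big\}\ge c.$$

Since $\|\cdot\|_1\le\sqrt{nK}\,\|\cdot\|_F$ for $n\times K$ matrices, the two theorems give the minimax rate for $W$ in both norms.

### 4.3 The posterior distribution

Let the rows of the topic matrix have independent Dirichlet$(\beta,\dots,\beta)$ priors, with $\beta>0$ fixed. The parameter $\alpha$ is either set to its true value or given the uniform prior on $\Lambda$. Put $\ell=\log(nNp)$.

**Theorem 3.** For all $A\in\mathcal A$ and $\alpha\in\Lambda$, the expected posterior probability of
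$$\Big\{A':\ d(A',A)>C\rho\Big(\frac n{p\ell},N^{-1/2}\Big)\Big\}$$
is at most $e^{-p\ell}$, where $C$ may also depend on $\beta$. The marginal maximum likelihood estimator falls in this set with probability at most $e^{-p\ell}$.

For fixed $p$, this radius matches Theorem 2 up to a power of $\ell$.

### 4.4 Inconsistency of variational LDA

Let $\alpha=(a,\dots,a)$ and let $\Psi$ be the digamma function. The variational EM algorithm of [6, Sections 5.2–5.3] iterates the equations
$$\phi_{ijk}=\frac{\tilde A_{kj}e^{\Psi(\gamma_{ik})}}{\sum_l\tilde A_{lj}e^{\Psi(\gamma_{il})}},\qquad \gamma_{ik}=a+N\sum_jX_{ij}\phi_{ijk},\qquad \tilde A_{kj}\sum_i(\gamma_{ik}-a)=N\sum_iX_{ij}\phi_{ijk}, \tag{2}$$
where $\phi_{ijk}$ is needed only if $X_{ij}>0$. Document $i$ receives topic weights proportional to $\gamma_{ik}$. Every limit of the iteration, and every maximizer of the variational objective, solves (2).

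**Theorem 4.** Let $a\ge1/2$.

1. For any corpus and any solution of (2), if rows $k$ and $l$ of $\tilde A$ have the same support, then $\gamma_{ik}=\gamma_{il}$ for every document $i$.
2. Let $A\in\mathcal A$ have smallest entry $A_{\min}>0$. With $\mathbb P_{A,\alpha}$-probability at least $1-p(1-A_{\min})^{\lfloor n/p\rfloor}$, every solution of (2) satisfies $d(\tilde A,A)\ge\min(\kappa,A_{\min})$.

The error bound depends on neither $n$ nor $N$, and the algorithm is given the true $K$ and $\alpha$. By Theorem 3, the failure is caused by the variational approximation.

## 5 Related work

**Anchor assumptions.** Anchor words underlie the guarantees of [3, 5, 18, 19, 32], and anchor documents those of [21]. Ke and Wang [18] obtain the rate $\sqrt{p\log n/(nN)}$ for $A$ when $N\ge\log^3n$. Their bound for $W$ contains the same term and so needs $p\ll nN$. Chen et al. [8] replace anchors by a scattering condition on $W$, with error bounds that need long documents.

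**LDA.** The closest work is by Nguyen [27] and Tang et al. [29]. Their contraction rates, which in [27] cover more general weight distributions, are no faster than $n^{-1/2}+N^{-1/2}$. For uniform weights, the lower bound of [27] is $1/n$. Our rate for this case and fixed $p$ is $1/n+n^{-1/2}N^{-1/4}$.

For fixed $N$ and $p$, rates of order $n^{-1/2}$, up to logarithms, follow from [2, 9, 31]. The last two papers also treat degenerate topics, which we exclude. Nguyen and Ho [26] study the role of document length in Gaussian admixtures. Our initialization is the moment method of [2], with $\alpha_0$ identified through Mardia's coefficients [22]. Another moment estimator of $\alpha_0$ is given in [17].

**Variational inference.** Minka and Lafferty [23] observed that variational LDA favors extreme topics. Nakajima et al. [24] found transitions in its sparsity behavior as the hyperparameters vary, and Ghorbani et al. [11] found an instability at low signal. Positive results under sparsity assumptions are in [4]. Theorem 4 is an exact statement about all fixed points.

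**Techniques.** Assumption 1 goes back to [20]. The use of $\|\cdot\|_\square$ follows [10, 13], and [16] learns low-rank distributions from a number of samples linear in $p$. Clustering one side of a bipartite model when the other cannot be estimated is studied in [25]. Normalizing by empirical counts, and hiding rare informative symbols behind frequent ones, are ideas from closeness testing [7]. The transition at $a=2$ is classical for noiseless location families [15], and smoothed scores are used for location estimation in [14]. The passage from Hellinger bounds to posterior contraction follows [12].

## 6 Conclusion

We determined the minimax rates of LDA jointly in $n$, $N$ and $p$, and attained them in polynomial time without anchors. Three questions remain. We have not tracked the dependence on $K$ and $\kappa$. Our posterior bound does not match the minimax rate when $p$ grows. Theorem 4 covers neither $a<1/2$ nor the variational algorithm with a prior on $A$.

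## Appendix A. Tools

Elementary properties of $J_a$, $\omega_\sigma$ and $\rho$ are collected in Lemma 6 (Appendix C). We also use
$$\Big\|\int\Phi\,(f-f')\Big\|^2\le2H^2(f,f')\int\|\Phi\|^2(f+f'),\qquad H(f_{A,\alpha},f_{A,\alpha'})\le C\|\alpha-\alpha'\|. \tag{3}$$
The first bound is the Cauchy–Schwarz inequality. The second holds because Markov kernels contract $H$ and the Dirichlet family has bounded Fisher information on $\Lambda$.

### A.1 Dictionary reduction

**Lemma 1.** Suppose $\lambda_K(U_0^TS^*V_0)\ge\lambda>0$ for some $U_0,V_0$ with $K$ columns and entries in $[-1,1]$. If $\|S_0-S^*\|_\square/\lambda$ is less than a small constant, then $U=(u_1,\dots,u_K)$ and $V=(v_1,\dots,v_K)$ satisfy $\lambda_K(U^TS^*V)\ge c\lambda$.

*Proof.* For $t\le K$, the matrix $S_0-S_{t-1}$ has rank less than $K$. Hence
$$\lambda\le\|U_0^T(S^*-S_0+S_{t-1})V_0\|\le K\|S^*-S_0\|_\square+K\|S_{t-1}\|_\square,$$
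and $s_t\ge c\lambda$. By induction, $u_q^TS_t=0$ and $S_tv_q=0$ for $q\le t$. Therefore
$$U^TS_0V=F\,\mathrm{diag}(s_1,\dots,s_K)\,F',\qquad F_{qt}=\frac{u_q^TS_{t-1}v_t}{s_t},\quad F'_{tq}=\frac{u_t^TS_{t-1}v_q}{s_t}.$$
Both $F$ and $F'$ are triangular, with unit diagonal and entries bounded by $1/c_\square$. Their inverses are bounded, so $\lambda_K(U^TS_0V)\ge c\lambda$. It remains to use $\|U^T(S_0-S^*)V\|\le K\|S_0-S^*\|_\square$. ∎

Let $A^j$ be the $j$th column of $A$ and $\mu_j=\|A^j\|_1$, so that $\sum_j\mu_j=K$. Words with $\mu_j=0$ are omitted from the sums below. The Cauchy–Schwarz inequality and Assumption 1 give, for $s\ge0$,
$$\sum_j\frac{A^j(A^j)^T}{\mu_j+s}\succeq\frac{\kappa^2}{K+ps}\,I. \tag{4}$$

**Lemma 2.** Let $N\ge N_0$ and fix $W$ with $\hat\Sigma:=m^{-1}\sum_{i\le m}W_i^TW_i\succeq cI$. Let $W'$ have rows $W_1,\dots,W_m,0$. Then $\lambda_K(ARW')\ge c\tau$ with probability at least $1-\varepsilon$.

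*Proof.* Index the $T=m\lfloor N/3\rfloor$ positions in the first blocks by $t$. Let $w_t$ be the weight vector of the document containing $t$. Position $t$ carries word $j$ with probability $\pi_{tj}=w_tA^j\le\mu_j$. We have
$$G:=ARW'=\sum_jA^j\bar w_j,$$
where $\bar w_j$ is the mean of $w_t$ over the occurrences of $j$, or $0$ if there are none.

Let $Z_j$ count these occurrences, and let $Z_j^t$ count those at positions other than $t$. Since $m^{-1}\sum_{i\le m}W_{ik}\ge\hat\Sigma_{kk}\ge c$, we have $\mathbb EZ_j^t\ge cT\mu_j$ for large $n$. A sum $Z$ of independent Bernoulli variables satisfies $\mathbb Ex^Z\le e^{-(1-x)\mathbb EZ}$, whence
$$\frac12\,\mathbb E\frac1{(1+Z)^2}\le\mathbb E\frac1{(1+Z)(2+Z)}=\int_0^1(1-x)\,\mathbb Ex^Z\,dx\le\frac1{(\mathbb EZ)^2}. \tag{5}$$
Deleting position $t$, when it carries word $j$, changes $G$ by at most $2\mu_j/(1+Z_j^t)$ in Frobenius norm. By the Efron–Stein inequality and (5),
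$$\mathbb E\|G-\mathbb EG\|_F^2\le\sum_{t,j}4\pi_{tj}\mu_j^2\,\mathbb E(1+Z_j^t)^{-2}\le C/T.$$

Put $q_j=\mathbb E(1+Z_j)^{-1}$. Jensen's inequality gives $Tq_j\ge(\mu_j+1/T)^{-1}$, and (5) gives
$$0\le\mathbb E\frac1{1+Z_j^t}-q_j=\pi_{tj}\,\mathbb E\frac1{(1+Z_j^t)(2+Z_j^t)}\le\frac C{T^2\mu_j}.$$
Consequently,
$$\mathbb E\bar w_j=\sum_t\pi_{tj}w_t\,\mathbb E(1+Z_j^t)^{-1}=Tq_j(A^j)^T\hat\Sigma+O(1/T).$$
By (4) with $s=1/T$, we get $\lambda_K(\mathbb EG)\ge c\tau-C/T$. Since $T^{-1/2}\le C\tau\sigma/\sqrt n$ and $n\ge n_0$, Chebyshev's inequality completes the proof. ∎

### A.2 Stability of Dirichlet moments

**Lemma 3.** Let $G\mathbf 1=\mathbf 1$ and $\alpha,\alpha'\in\Lambda$. If $\eta=\|\mathcal T_\alpha\cdot G-\mathcal T_{\alpha'}\|\le c$, then $\|G-P\|+\|\alpha P-\alpha'\|\le C\eta$ for some $P$.

*Proof.* Let $w,w'$ be Dirichlet vectors with parameters $\alpha,\alpha'$. Contracting indices with $\mathbf 1$ shows that the moments of $wG$ and $w'$ of order at most four differ by $O(\eta)$. In particular $G^T\Sigma_\alpha G=\Sigma_{\alpha'}+O(\eta)$, so $G$ and $G^{-1}$ are bounded.

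*Comparison of $\alpha_0$ and $\alpha_0'$.* Multiplying $w$ by an independent Gamma$(\alpha_0)$ variable gives a vector $\gamma$ with independent Gamma$(\alpha_k)$ entries. Let $\pi_k=\alpha_k/\alpha_0$, let $u$ satisfy $\sum_k\pi_ku_k=0$, and put $m_q=\sum_k\pi_ku_k^q$. The cumulants of $\gamma u$ are $(q-1)!\,\alpha_0m_q$. Hence the moments of $wu$ of orders $2,3,4$ are
$$\frac{m_2}{\alpha_0+1},\qquad\frac{2m_3}{(\alpha_0+1)(\alpha_0+2)},\qquad\frac{6m_4+3\alpha_0m_2^2}{(\alpha_0+1)(\alpha_0+2)(\alpha_0+3)}.$$
Choose $x_k\in\mathbb R^{K-1}$ with $\langle x_k,x_l\rangle=\delta_{kl}/\pi_k-1$. Then $\xi=\sqrt{\alpha_0+1}\sum_kw_kx_k$ is centered with identity covariance. Put $v=\sum_k\pi_k^{-1}-3K+2$. Direct computation gives
$$\sum_{k,l}\pi_k\pi_l\langle x_k,x_l\rangle^3=v,\qquad\sum_k\pi_k\|x_k\|^4=v+K-1.$$
Thus Mardia's coefficients $b_1=\|\mathbb E\xi^{\otimes3}\|^2$ and $b_2=\mathbb E\|\xi\|^4$ equal
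$$b_1=\frac{4(\alpha_0+1)v}{(\alpha_0+2)^2},\qquad b_2=\frac{(\alpha_0+1)\big(6(v+K-1)+\alpha_0(K^2-1)\big)}{(\alpha_0+2)(\alpha_0+3)}.$$
Eliminating $v$, we find that $s=1/(\alpha_0+2)$ solves
$$b_2(1+s)-\tfrac32b_1-(K-1)(1-s)\big(K+1-(2K-4)s\big)=0.$$
The left side has derivative at least $1$ in $s\in[0,1/2]$. The coefficients $b_1,b_2$ are affine invariants, and they are smooth functions of the first four moments wherever the covariance is non-degenerate. Their values for $w$ and $w'$ therefore differ by $O(\eta)$, and $|\alpha_0-\alpha_0'|\le C\eta$.

*Identification of $G$.* It follows that the moments, and hence the cumulants, of $\gamma G$ and $\gamma'$ of order at most three differ by $O(\eta)$. For unit vectors $x$, this reads
$$G^T\mathrm{diag}(\alpha)G=\mathrm{diag}(\alpha')+O(\eta),$$
$$G^T\mathrm{diag}(\alpha)\,\mathrm{diag}(Gx)\,G=\mathrm{diag}(\alpha')\,\mathrm{diag}(x)+O(\eta).$$
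Together these give $\mathrm{diag}(Gx)G=G\,\mathrm{diag}(x)+O(\eta)$, so $G_{kl}^2=G_{kl}+O(\eta)$. Thus $G$ is within $O(\eta)$ of a $0$–$1$ matrix. That matrix has unit row sums and is invertible, so it is a permutation matrix $P$. The first equation now gives $\alpha P=\alpha'+O(\eta)$. ∎

### A.3 The smoothed score

**Lemma 4.** Let $B'$ and $B=(I+D)B'$ be $K\times K$ stochastic matrices with $\|(B')^{-1}\|\le C\sigma\sqrt N$, where $\sigma\ge N^{-1/2}$ and $\|D\|+\sigma\le h\le1$. Put $Z=Y(B')^{-1}$ and $J=J_{\alpha_k}(h)$, and let $\mathbb E_B$ denote expectation under $f_{B,\alpha}$. Then $\mathcal J_k(\alpha)\succeq cJ\,I$, $\mathbb E_B\|\Phi_k(Z)\|^2\le CJ$, and
$$\big\|\mathbb E_B\Phi_k(Z)-\mathbb E_{B'}\Phi_k(Z)+\mathcal J_k(\alpha)D_{-k,k}\big\|\le CJ\|D\|\Big(J^{-1/2}+\frac{\|D\|+\sigma}h\Big).$$

*Proof.* We can write $w_{-k}=(1-w_k)v$, with $v\sim\mathrm{Dirichlet}(\alpha_{-k})$ independent of the Beta variable $w_k$. Since $\mathbb Ev^Tv\succeq cI$,
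$$\mathcal J_k(\alpha)\succeq c\Big(\int_{h/4}^{1/2}t^{\alpha_k-3}dt\Big)I\succeq cJ\,I.$$
Splitting the Beta integral at $1/2$ also gives $\mathbb Eg(w_k)^2\le CJ$.

We have $g\le1/h$, $|g'|\le g^2$ and $|g''|\le2g^3$. As $1/g$ is $1$-Lipschitz, $g(y)\le g(x)(1+|x-y|/h)$. Hence, for a probability vector $w$ and $\|z-w\|\le r$,
$$\|\Phi_k(z)\|\le g(w_k)(1+r/h)^2,\qquad\|\nabla^2\Phi_k(z)\|\le Ch^{-1}g(w_k)^2(1+r/h)^3. \tag{6}$$

Condition on $w$, and let the symbols have law $w(I+sD)B'$ for $s\in[0,1]$. Denote by $b_j$ the rows of $(B')^{-1}$. Then $Z$ is a sum of $N$ independent terms of the form $b_j/N$. Let $Z^-$ be the sum of the first $N-1$ terms, and put $r=\|Z^--w\|+\max_j\|b_j\|/N$. Since $\mathbb EZ=w(I+sD)$ and $\|b_j\|\le C\sigma\sqrt N$,
$$\mathbb Er^4\le C(\|D\|+\sigma)^4.$$
Together with (6), this proves the second-moment bound.

Let $F(s)=\mathbb E[\Phi_k(Z)\mid w]$ and $\dot\pi=wDB'$. By multilinearity and symmetry in the $N$ symbols,
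$$F'(s)=N\sum_j\dot\pi_j\,\mathbb E\,\Phi_k(Z^-+b_j/N).$$
Here $\sum_j\dot\pi_j=0$, $\sum_j\dot\pi_jb_j=wD$ and $\|\dot\pi\|_1\le C\|D\|$. Taylor's formula at $Z^-$, followed by the mean value inequality between $Z^-$ and $w$, gives by (6)
$$\begin{aligned}F'(s)&=\mathbb E\,\nabla\Phi_k(Z^-)[wD]+O\big(\|D\|\sigma^2g(w_k)^2/h\big)\\&=\nabla\Phi_k(w)[wD]+O\big(\|D\|(\|D\|+\sigma)g(w_k)^2/h\big).\end{aligned}$$
Finally, $g'(x)=-xg(x)^3$ and $x^2g(x)^3\le g(x)$, so
$$\nabla\Phi_k(w)[wD]=-w_kg(w_k)^3\,w_{-k}^Tw_{-k}\,D_{-k,k}+O\big(\|D\|g(w_k)\big).$$
Integrate over $s$ and $w$, using $\mathbb Eg(w_k)\le C\sqrt J$. ∎

## Appendix B. Proofs of the main results

When a bounded number of events are intersected, we adjust $\varepsilon$ without comment.

### B.1 Proof of Proposition 1

For large $n$, we have $\hat\Sigma\succeq cI$ with probability at least $1-\varepsilon$. Condition on such a $W$.

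*Case $N\ge N_0$.* Let $S^*$ have rows $m^{-1}W_iAR$, $i\le m$. Take $V_0=W'$, and let $U_0$ consist of its first $m$ rows. Then $U_0^TS^*V_0=\hat\Sigma ARW'$, whose $K$th singular value is at least $c\tau$ by Lemma 2.

Given $R$ and sign vectors $u,v$, the quantity $u^T(S_0-S^*)v$ is an average of $T$ independent, centered, bounded variables. Hoeffding's inequality and a union bound over $2^{2m+1}$ pairs give, with probability at least $1-\varepsilon$,
$$\|S_0-S^*\|_\square\le C/\sqrt N=C\sigma\tau .$$
Here $\sigma\le\max(N_0^{-1/2},c_1)$ is as small as we wish.

*Case $N<N_0$.* For small $c_1$ we have $\tau=1$. Take $S^*=A^T\hat\Sigma A$, and let $U_0=V_0$ be the stochastic matrix with rows $(A^j)^T/\mu_j$, arbitrary if $\mu_j=0$. By (4),
$$AV_0\succeq(\kappa^2/K)\,I, \tag{7}$$
so $\lambda_K(U_0^TS^*V_0)\ge c$. Hoeffding's inequality over the $m$ documents and a union bound over $4^p$ pairs give $\|S_0-S^*\|_\square\le C\sqrt{p/n}\le C(c_1N_0^{3/2})^{1/2}$, which is again as small as we wish.

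In both cases Lemma 1 applies, and $U^TS^*V$ is the product of a bounded $K\times K$ matrix and $ARV$. Thus $\lambda_K(ARV)\ge c\tau$. The columns of $RV$ are $\mathbf 1=Q\mathbf 1$ and $Q(4Ke_l^T-2\cdot\mathbf 1)$, $l\ge2$. So $ARV$ is $AQ$ times a bounded matrix, and $\lambda_K(AQ)\ge c\tau$. ∎

### B.2 Proof of Proposition 2

We have $\|B^{-1}\|\le C/\tau=C\sigma\sqrt N$.

*Initialization.* The tensor $\hat{\mathcal T}=\hat{\mathcal M}\cdot B^{-1}$ has mean $\mathcal T_\alpha$. In a document with weights $w$, write $e_yB^{-1}=w+\zeta$ for each symbol $y$. Given $w$, the vectors $\zeta$ are independent, centered and bounded by $C\sigma\sqrt N$.

Expand the tensor product. Terms containing $s$ factors $\zeta$ are orthogonal unless they involve the same set of positions, so their average has second moment at most $C(\sigma^2N)^s/N^s\le C$. By independence of the documents, $\|\hat{\mathcal T}-\mathcal T_\alpha\|\le C/\sqrt n$ with probability at least $1-\varepsilon$.

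On this event, $G=B\Omega$ satisfies $\|\hat{\mathcal T}\cdot G-\mathcal T_{\hat\alpha}\|\le C/\sqrt n$, because $(B^{-1},\alpha)$ is feasible. Contracting two indices with $\mathbf 1$ shows that every such $G$ is bounded. In particular, the minimum is attained, and $\|\mathcal T_\alpha\cdot G-\mathcal T_{\hat\alpha}\|\le C/\sqrt n$. Apply Lemma 3 and relabel the topics so that $P=I$. With $D_t=BB_t^{-1}-I$ and $C_0$ large,
$$\|D_0\|\le r_0,\qquad\|\hat\alpha-\alpha\|\le r_0.$$

*The schedule.* Let $t_*$ be the stopping index. Lemma 6(ii), applied with $\hat a$, gives
$$\sum_{t<t_*}\nu_t^{-1/2}\le CM^{-1/2},\qquad r_{t_*}\ge n^{-1/b}/2, \tag{8}$$
where $b=\min(\alpha_-,1)$. Thus $t_*=O(\log n)$ and $\sum_{t<t_*}n_t\le n/4$, so there are enough documents. By Lemma 6(i), replacing $\hat\alpha$ by $\alpha$ changes the integrals $J$ at all scales used by at most a constant factor.

*One step.* Let $t<t_*$, condition on the past, and suppose $\|D_t\|\le r_t$. Then $B_t=(I+D_t)^{-1}B$ has unit row sums and positive entries, and $\|B_t^{-1}\|\le2\|B^{-1}\|$. For each $k$, the integral $J=J_{\hat\alpha_k}(h_t)$ satisfies
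$$J^{-1/2}\le Lr_t\sqrt{n/\nu_t}\le LC_0/\sqrt M .$$
In particular $h_t\le CJ^{-1/2}\le1$, and Lemma 4 applies with $B'=B_t$. The error $(\hat D-D_t)_{-k,k}$ has three parts:

- The remainder in Lemma 4, applied with $\hat\alpha$, contributes at most $Cr_t(LC_0/\sqrt M+1/L)$.
- By (3), the difference between $f_{B,\alpha}$ and $f_{B,\hat\alpha}$ contributes at most $Cr_0J^{-1/2}\le Cr_tLC_0/\sqrt M$.
- The sampling error has second moment at most $C/(n_tJ)\le CL^2r_t^2/\sqrt{\nu_t}$.

Both $\hat D$ and $D_t$ have zero row sums, so these bounds also control the diagonal. Choose $L$ and then $M$ large. By Chebyshev's inequality, $\|\hat D-D_t\|\le r_t/4$ except with probability $CL^2/\sqrt{\nu_t}$. In that case
$$\|D_{t+1}\|=\|(D_t-\hat D)(I+\hat D)^{-1}\|\le r_t/2=r_{t+1}.$$

By (8), the total failure probability is at most $CL^2/\sqrt M\le\varepsilon$. At the stopping index, $n\omega_\sigma(r_{t_*})\le CM$. Hence $r_{t_*}\le C\rho(n,\sigma)$ by Lemma 6(iii). ∎

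### B.3 Proof of Theorem 1

If $n<n_0$ or $p>c_1nN^{3/2}$, both rates are bounded below and the claim is trivial. Otherwise, apply Propositions 1 and 2, and relabel the topics so that $B\hat B^{-1}=I+D$ with $\|D\|\le C\rho(n,\sigma)$. It suffices to analyze the matrices in (1).

We have $\hat W_i=(W_i+\xi_i)(I+D)$, where $\xi_i=(X_i^{(3)}-W_iA)QB^{-1}$. Given $W$, the third blocks are independent of $Q$. On the event of Proposition 1, it follows that $\mathbb E(\|\xi_i\|^2\mid W,Q)\le C\sigma^2$. Markov's inequality and Lemma 6(iv) yield
$$n^{-1/2}\|\hat W-W\|_F\le C\big(\sigma+\rho(n,\sigma)\big)\le C\psi_W.$$

For $A$, we may assume that $p/(nN)$ is less than a small constant. Then $\sigma=N^{-1/2}$ and $\|B^{-1}\|\le C$. Write
$$\hat\Theta=FA+\Xi,\qquad F=(n-m)^{-1}\sum_{i>m}(X_i^{(1)}Q)^TW_i.$$
The matrix $F$ is an average of independent bounded matrices with mean $B^T\Sigma_\alpha$. Hence $\|F^{-1}\|\le C$ with probability at least $1-\varepsilon$. Given $W$, $Q$ and the first blocks, $\Xi_{kj}$ is centered with variance at most $C\mu_j/(nN)$. So $\mathbb E\|\Xi\|_1\le C\sqrt{p/(nN)}$. With $\Xi'=F^{-1}\Xi$,
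$$\hat A=(I+D)^{-1}B(B+\Xi'Q)^{-1}(A+\Xi').$$
Since $\|\Xi'Q\|_1\le\|\Xi'\|_1$, Markov's inequality gives $\|\hat A-A\|_1\le C(\|D\|+\|\Xi\|_1)\le C\psi_A$. ∎

### B.4 Proof of Theorem 2

Assume that $\alpha_1=a$, and put $\eta=(1-\kappa)/4$. Let $A^0$ equal $(1-\eta)I+\eta\mathbf 1\mathbf 1^T/K$ on the first $K$ words and zero elsewhere. To remove permutations from the loss for $W$, we use
$$\min_P\|\overline W-WP\|_1\ge\sum_i\big|\max_k\overline W_{ik}-\max_kW_{ik}\big|. \tag{9}$$
Let $\mathcal O$ be the set of probability vectors with $w_1\in[0.6,0.7]$ and all $w_k\ge0.1/K$. It has Dirichlet probability at least $c$.

**1. The terms $\rho(n,N^{-1/2})$ and $\rho(n,0)$.** For $0<\delta\le\eta$, put
$$A^\delta=\big((1-\delta)I+\delta\mathbf 1e_1\big)A^0.$$
Its $k$th row is within $\ell_1$-distance $4\eta$ of $e_k$, so $A^\delta\in\mathcal A$. Also $d(A^0,A^\delta)\ge c\delta$, and $wA^\delta=w^\delta A^0$ with $w^\delta=(1-\delta)w+\delta e_1$. We claim that
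$$H^2(f_{A^0,\alpha},f_{A^\delta,\alpha})\le C\omega_{N^{-1/2}}(\delta),\qquad H^2\big(\mathrm{law}(w),\mathrm{law}(w^\delta)\big)\le C\omega_0(\delta). \tag{10}$$

Write $w=(1-u,uv)$, where $v$ is independent of $u$, and $u$ has density $q(u)\propto u^{\alpha_0-a-1}(1-u)^{a-1}$. Passing to $w^\delta$ multiplies $u$ by $e^{-s}:=1-\delta$. For $h\le1$, let
$$\varphi(u)=\min\{1,(1-u)/h\}\sqrt{q(u)},$$
extended by zero for $u\ge1$. This function is locally absolutely continuous on $(0,\infty)$, and $|u\varphi'(u)|\le C\varphi(u)/(1-u)$.

Split $q=\varphi^2+(q-\varphi^2)$. The image of the first part has square-root density $\varphi_s(u)=e^{s/2}\varphi(e^su)$. These dilations are isometries of $L^2$, so differentiating in $s$ gives
$$\|\varphi_s-\varphi\|_2^2\le s^2\|\varphi/2+u\varphi'\|_2^2\le C\delta^2\,\mathbb E\max(w_1,h)^{-2}\le C\delta^2J_a(h).$$
The second part has mass at most $Ch^a$. On it, we compare the two models at the same $w$. The laws of $N$ words from $wA^0$ and from $wA^\delta$ have squared Hellinger distance at most $C\min(1,N\delta^2)$.

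Since $H^2$ is subadditive over mixtures and is contracted by kernels,
$$H^2(f_{A^0,\alpha},f_{A^\delta,\alpha})\le C\delta^2J_a(h)+Ch^a\min(1,N\delta^2).$$
Take $h=\delta+N^{-1/2}$. Then $\min(1,N\delta^2)\le4\delta^2/h^2$ and $h^{a-2}\le CJ_a(h)$, which proves the first bound in (10). For the second, take $h=\delta$ and bound the contribution of the second part by twice its mass.

With $\delta=c\rho(n,N^{-1/2})$, Lemma 6(ii) and (10) make the total variation distance between the two corpora at most $1/2$. The two-point argument gives the lower bound $c\rho(n,N^{-1/2})$ for $A$.

Now take $\delta=c\rho(n,0)$, and let $W$ be the weight matrix under $A^\delta$. By (10), we can couple the models so that, with probability as close to $1$ as we wish, the weights under $A^0$ are $W_i^\delta$ and the corpora coincide. With probability bounded below, at least $cn$ of the $W_i$ lie in $\mathcal O$. For each of them, $\max_kW^\delta_{ik}-\max_kW_{ik}\ge0.3\,\delta$. By (9) and the triangle inequality, under one of the two models the loss is at least $cn\delta$ with probability at least $c$.

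**2. The term $\sqrt{p/(nN)}$.** If $p\le K+1$, Step 1 covers this term, because $\omega_{N^{-1/2}}(r)\le CNr^2$. Otherwise, take topics $(1-\eta)e_k+\eta q$, where $q$ is an unknown distribution on the last $p-K$ words. This matrix belongs to $\mathcal A$, and the corpus can be simulated from $nN$ draws from $q$. An estimator $\overline A$ yields an estimator of $q$ with $\ell_1$ error at most $d(\overline A,A)/\eta$.

We conclude by the classical bound for discrete distributions: from $T$ draws on $s\ge2$ points, every estimator has $\ell_1$ error at least $c\min(1,\sqrt{s/T})$ with probability at least $c$, for some distribution. It follows from Assouad's lemma [30, Section 2.7] applied to paired perturbations of the uniform law.

**3. The terms $N^{-1/2}$ and $p/(nN^{3/2})$.** We construct a prior on $\mathcal A$ with the following property. Fix $i$ and the weights of all other documents. Then the laws of the corpus, averaged over $A$, for $W_i=w$ and for $W_i=w'=w+\delta(e_1-e_2)$, have Kullback–Leibler divergence
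$$\mathrm{KL}\le CN\tau^2\delta^2=C\delta^2/\sigma^2. \tag{11}$$

Put $p_1=\lceil2enN/\eta\rceil$. If $p<Kp_1$, then $\tau\ge c$ and the point mass at $A^0$ works. Otherwise, form $p_1$ disjoint groups of $p_2=K\lfloor p/(Kp_1)\rfloor\asymp1/\tau$ words. Independently in each group, draw:

- a background distribution from Dirichlet$(1/p_2,\dots,1/p_2)$;
- an independent, uniformly random ordered partition into $K$ equal parts.

Topic $k$ chooses a group uniformly. With probability $\eta$ it then draws from the background, and otherwise it draws uniformly from part $k$. The parts are disjoint, so $\|xA\|_1\ge(1-2\eta)\|x\|_1$ and $A\in\mathcal A$.

Condition on the group of every position in the corpus. The law of these groups does not depend on the weights, and different groups become independent. Consider a group with $r$ positions. The law of its words is invariant under renaming of the $p_2$ words. It is therefore determined by the law of the *pattern*, the partition of the positions into blocks of equal words.

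*Every pattern has substantial probability.* Consider the event that all $r$ words come from the background. By the Pólya urn formula, a pattern with $s\le p_2$ blocks has probability at least
$$\eta^r\,\frac{p_2(p_2-1)\cdots(p_2-s+1)}{p_2^s\,r!}\ge\frac{\eta^r\,s!}{s^s\,r!}\ge\frac{(\eta/e)^r}{r!}.$$

*The pattern barely depends on the weights.* Fix the topic labels of the positions and the set of background positions. The other words are pairwise distinct except with probability at most $Kr^2/(2p_2)$. Given that they are distinct, they form a uniformly random sequence of distinct words, independent of the background. Thus any two label vectors give laws within total variation distance $Kr^2/p_2$. The labels under $w$ and $w'$ can be coupled to agree except with probability $r\delta$. So the two pattern laws are within total variation distance $Kr^3\delta/p_2$.

Bounding the Kullback–Leibler divergence by the $\chi^2$-divergence, we see that the group contributes at most
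$$(2Kr^3\delta/p_2)^2\,r!\,(e/\eta)^r.$$
It contributes nothing unless it contains a position of document $i$. The expected number of such groups with $r$ positions is at most $N(nN/p_1)^{r-1}/(r-1)!$. Hence
$$\mathrm{KL}\le\frac{CN\delta^2}{p_2^2}\sum_{r\ge1}r^72^{-r},$$
which proves (11).

Take $\delta=c\min(1,\sigma)$, and let $\mathcal E_i$ be the event that the $i$th term in (9) is at least $\delta/2$. For $w\in\mathcal O$, Pinsker's inequality gives
$$\mathbb P(\mathcal E_i\mid W_i=w)+\mathbb P(\mathcal E_i\mid W_i=w')\ge1/2.$$
The Dirichlet density is bounded below on $\mathcal O$ and on its translate, so $\mathbb P(\mathcal E_i)\ge c$. With probability at least $c/2$, at least $cn/2$ of these events occur. This holds on average over the prior, and hence for some $A\in\mathcal A$.

Each rate is comparable to the largest of the bounds obtained for it, which proves the theorem. ∎

### B.5 Proof of Theorem 3

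**Lemma 5.** Let $A\in\mathcal A$, let $A'$ be any $K\times p$ stochastic matrix, and let $\alpha,\alpha'\in\Lambda$. If $H^2(f_{A,\alpha},f_{A',\alpha'})\le1/t$, then $d(A',A)\le C\rho(t,N^{-1/2})$.

*Proof.* Here put $\sigma=N^{-1/2}$ and $\rho=\rho(t,\sigma)$. We may assume that $t$ is large, so that $\rho$ is small. We first show that every $p\times K$ stochastic matrix $Q$ with $\lambda_K(AQ)\ge c$ satisfies
$$\min_P\|(PA'-A)Q\|\le C\rho. \tag{12}$$

Put $B'=AQ$ and $B=A'Q=(I+D)B'$. Recoding contracts $H$. The laws of the first four symbols, $\mathcal T_{\alpha'}\cdot B$ and $\mathcal T_\alpha\cdot B'$, therefore differ by $O(t^{-1/2})$. By Lemma 3, after relabeling $(A',\alpha')$, both $\delta=\|D\|$ and $\|\alpha'-\alpha\|$ are $O(t^{-1/2})$. By (3), $H^2(f_{B,\alpha},f_{B',\alpha})\le C/t$.

Choose constants $L$ and then $M$ large. If $J_a(\delta+\sigma)\le M$, then $t\omega_\sigma(\delta)\le CM$. Otherwise, put $h=L(\delta+\sigma)$. Since $D\mathbf 1=0$, some $k$ has $\|D_{-k,k}\|\ge c\delta$. We have $J=J_{\alpha_k}(h)\ge M/L^2$, and so $h\le1$. Lemma 4 and (3) give
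$$cJ\delta\le\|\mathbb E_B\Phi_k(Z)-\mathbb E_{B'}\Phi_k(Z)\|\le C\sqrt{J/t}.$$
Hence $t\omega_\sigma(\delta)\le CL^2$. In both cases Lemma 6(iii) proves (12).

Now take $Q=V_0(I+\mathbf 1\mathbf 1^T/K)/2$, with $V_0$ from (7). For sign vectors $u\in\mathbb R^p$, put $Q_u=Q+c'u(e_1-e_2)$. For small $c'$, the bound (12) applies to $Q$ and to every $Q_u$. The rows of $AQ$ are separated by a constant, and replacing $Q$ by $Q_u$ changes $AQ$ and $A'Q$ by $O(c')$. The minimizing permutation is therefore the same for all these matrices. Subtracting gives $\|(PA'-A)u\|\le C\rho$ for every $u$, so each row of $PA'-A$ has $\ell_1$-norm at most $C\rho$. ∎

Put $\epsilon=1/(n^2N)$ and $f=f_{A,\alpha}$. Let $\mathcal L(A',\alpha')$ be the likelihood ratio of the corpus relative to the truth. We use the formula
$$f_{A',\alpha'}(x)=\sum_{z\in\{1,\dots,K\}^N}\ \prod_{s=1}^N\frac{\alpha'_{z_s}+\#\{r<s:z_r=z_s\}}{\alpha'_0+s-1}\,A'_{z_sx_s}.$$
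It is increasing in the entries of $A'$. A change of order $\epsilon$ in $\alpha'$ multiplies it by $e^{O(N\epsilon)}$.

*The denominator.* Consider $\|\alpha'-\alpha\|\le\epsilon$ and $A'=(1-\epsilon)A+\epsilon A''$, where $A''$ is stochastic with entries at least $1/(2p)$. On this set, $\mathcal L\ge c$. Each row ranges over a simplex of relative volume $(\epsilon/2)^{p-1}$. There, its prior density with respect to the uniform law is at least $\Gamma(p\beta)\Gamma(\beta)^{-p}\Gamma(p)^{-1}(\epsilon/2p)^{p\beta}$. So the prior integral of $\mathcal L$ is at least $e^{-Cp\ell}$.

*The numerator.* Let $\mathcal F=\{(A',\alpha'):H^2(f_{A',\alpha'},f)>1/t\}$. Partition the parameter space into at most $e^{Cp\ell}$ cells of side $\epsilon/p$. In each cell meeting $\mathcal F$, choose $(A',\alpha')\in\mathcal F$, with law $f'$. All laws in the cell are dominated by
$$\bar f=e^{CN\epsilon}f_{A'+(\epsilon/p)\mathbf 1\mathbf 1^T,\,\alpha'},$$
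which has total mass at most $1+C/n^2$. Consequently,
$$\int\sqrt{\bar ff}\le\int\sqrt{f'f}+\Big(\int(\bar f-f')\Big)^{1/2}\le1-\frac1{2t}+\frac Cn .$$
Summing over the cells gives $\mathbb E\sup_{\mathcal F}\sqrt{\mathcal L}\le e^{Cp\ell-n/(2t)}$.

The posterior probability of $\mathcal F$ is at most its own square root, and hence at most $e^{Cp\ell}\sup_{\mathcal F}\sqrt{\mathcal L}$. The maximum likelihood estimator can lie in $\mathcal F$ only if this supremum is at least $1$. Take $t=n/(C'p\ell)$ with $C'$ large, and apply Lemmas 5 and 6(iii). ∎

### B.6 Proof of Theorem 4

Put $n_{ik}=\gamma_{ik}-a\ge0$, $\theta_{ik}=e^{\Psi(a+n_{ik})}$, and
$$b_{ij}=\frac{NX_{ij}}{\sum_l\theta_{il}\tilde A_{lj}},\qquad x_{ik}=\sum_jb_{ij}\tilde A_{kj},$$
with $b_{ij}=0$ if $X_{ij}=0$. The second equation in (2) reads $n_{ik}=\theta_{ik}x_{ik}$. The third says that $\sum_i\theta_{ik}b_{ij}=\sum_in_{ik}$ for every $j$ in the support of row $k$.

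Suppose that rows $k$ and $l$ have the same support. Multiply the last identity by $\tilde A_{kj}-\tilde A_{lj}$ and sum over this support. We get $\sum_i\theta_{ik}(x_{ik}-x_{il})=0$. Subtracting the same identity for row $l$ gives
$$\sum_i(\theta_{ik}-\theta_{il})(x_{ik}-x_{il})=0. \tag{13}$$
Now $\theta_{ik}$ and $x_{ik}$ are the values at $y=n_{ik}$ of the functions $e^{\Psi(a+y)}$ and $ye^{-\Psi(a+y)}$. The first is strictly increasing. So is the second, because strict convexity gives, for $y>0$ and $a\ge1/2$,
$$\Psi'(a+y)=\sum_{s\ge0}(a+y+s)^{-2}<\int_{a+y-1/2}^\infty\frac{dt}{t^2}\le\frac1y.$$
Every term in (13) is thus non-negative, and vanishes only if $n_{ik}=n_{il}$. This proves the first assertion.

For the second, fix $v\ne0$ in $\mathbb R^p$. Conditioning on $W_i$ and on all but one word of document $i$ shows that $\mathbb P(X_iv\ne0)\ge A_{\min}$. Split the corpus into $p$ batches of $\lfloor n/p\rfloor$ documents. While the rank is less than $p$, each batch increases it except with probability at most $(1-A_{\min})^{\lfloor n/p\rfloor}$. So $X$ has rank $p$ with the stated probability.

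On this event, take any solution of (2). If $\tilde A$ has a zero entry, then $d(\tilde A,A)\ge A_{\min}$. Otherwise, the first assertion shows that $\theta_{ik}$ and $x_{ik}$ do not depend on $k$. Hence, for all $i,k,l$,
$$\sum_jX_{ij}\,\frac{\tilde A_{kj}-\tilde A_{lj}}{\sum_{k'}\tilde A_{k'j}}=0.$$
Since $X$ has rank $p$, all rows of $\tilde A$ coincide. Then $d(\tilde A,A)\ge\|(e_1-e_2)A\|_1\ge2\kappa$. ∎

## Appendix C. An auxiliary lemma

**Lemma 6.** Let $a,a'\in[\alpha_-,\alpha_+]$, $\sigma\in[0,1]$ and $b=\min(\alpha_-,1)$.

(i) The integral $J_a(h)$ decreases in $a$ and in $h$. It satisfies $J_a(h)\le C/h^2$, and $J_a(Lh)\ge L^{-2}J_a(h)$ for $L\ge1$. For $h\le2$,
$$J_a(h)\asymp\int_{h/4}^1t^{a-3}\,dt\ge c\,h^{a-2},$$
and $J_{a'}(h)\asymp J_a(h)$ whenever $|a-a'|\log(4/h)\le1$.

(ii) The function $\omega_\sigma$ is increasing. For $0<r\le r'\le1$,
$$\omega_\sigma(r)\le C(r/r')^b\,\omega_\sigma(r'),\qquad cr^2\le\omega_\sigma(r)\le Cr^b.$$

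(iii) If $r\le1$, $M\ge1$ and $n\omega_\sigma(r)\le M$, then $r\le CM^{1/b}\rho(n,\sigma)$.

(iv) $\rho(n,\sigma)\le\sigma+C\rho(n,0)$.

*Proof.* (i) The first claims follow by comparing integrands. On $[h/4,1]$, the integrand is of order $t^{a-3}$. The interval $[0,h/4]$ contributes $O(h^{a-2})$, which is also the order of the contribution of $[h/4,h/2]$. Under the last condition, $t^{a-a'}\asymp1$ on $[h/4,1]$.

(ii) The integrand of $\omega_\sigma(r)$ increases in $r$. By (i) and the substitution $t=hs$, for $h\le2$,
$$h^{2-b}J_a(h)\asymp\int_{1/4}^\infty s^{b-3}\min(hs,1)^{a-b}\,ds,$$
since the range $s>1/h$ contributes only $O(h^{2-b})$. The right side is non-decreasing in $h$. Moreover,
$$r^{-b}\omega_\sigma(r)=\Big(\frac r{r+\sigma}\Big)^{2-b}(r+\sigma)^{2-b}J_a(r+\sigma).$$
So $r^{-b}\omega_\sigma(r)$ is comparable to a non-decreasing function. The remaining bounds follow from $J_a(2)\ge c$ and $\omega_\sigma(1)\le C$.

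(iii) If $r>\rho=\rho(n,\sigma)$, then $n\omega_\sigma(\rho)=1$ by continuity, and (ii) gives $1\le C(\rho/r)^bM$.

(iv) If $r=\rho(n,\sigma)>\sigma$, then $n\omega_0(r)\le4n\omega_\sigma(r)\le4$ by (i). Apply (iii) with $\sigma=0$. ∎
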